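\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Poisson-Tweedie Convergence by the Mean Value Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Poisson-Tweedie convergence theorem of J\o rgensen
and Kokonendji, according to which a factorial dispersion model with a power
asymptotic dispersion function has a Poisson-Tweedie dilation limit. The
original proof rests on a Mora-type convergence theorem for dispersion
functions. We replace this by one application of the mean value theorem, which
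expresses the derivative of the rescaled factorial cumulant generating function
by the Poisson-Tweedie formula itself, with a perturbed dispersion parameter.
All real powers, both ends of the mean domain, and both overdispersion and
underdispersion are treated at once, and the existence of the limit
distribution is part of the conclusion.
\end{abstract}

\section{Introduction}

Count data are often modelled by the negative binomial, Neyman Type A,
P\'olya-Aeppli or Poisson-inverse Gaussian distributions, and it is natural to
ask if a limit theorem accounts for this. \citet{JK} found such a theorem. They
introduced factorial dispersion models, which are described by a dispersion
function $v$, and showed that if $v(\mu)$ behaves like a multiple of $\mu^p$
near zero or infinity, then the suitably dilated model converges to the
Poisson-Tweedie model with power $p$. The four distributions above correspond
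to $p=2$, $1$, $3/2$ and $3$.

Their proof follows a well-established route. \citet{Morris} began the use of
variance functions as a convergence tool, and \citet{Mora} proved that locally
uniform convergence of variance functions entails weak convergence of natural
exponential families. \citet{JMT} used her result to obtain convergence to the
models of \citet{Tweedie}, and \citet{JGM} carried the method over to extremes.
In the discrete case, the main work lies in the analogue of Mora's theorem
\citep[Theorem 4.1 and Appendix B]{JK}. There one integrates the reciprocal of
each dispersion function in the sequence, proves uniform convergence of the
integrals, controls their ranges, and transfers the convergence to their
inverses. We know of no earlier proof of the Poisson-Tweedie theorem that
avoids this route. Related work, based on L\'evy measures and tail conditions,
includes \citet{JM} and \citet{Grabchak}.

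We show that a power limit can be reached directly. The function
$\int x^{-p}\,dx$, which is the canonical link of the Tweedie model, turns the
derivative of the rescaled factorial cumulant generating function into a
function of almost constant slope. The mean value theorem then gives a single
identity, equation (\ref{key}), which yields both a common domain for the
generating functions and their limit. The underlying device is classical: it is
separation of variables, used much as in the proof of the sufficient condition
of \citet{vonMises} for convergence of extremes; see also
\citet[Theorem 1.1.8]{HF}. Our contribution is its use in the present problem.

Section \ref{sec:models} contains the definitions. In Section \ref{sec:power}
we prove the theorem, compare its hypotheses with the original ones, and give
an example. Appendix A records the two standard facts about moment generating
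functions on which we rely. Appendix B, which is not needed for the main proof,
shows that the same argument also gives the Mora-type theorem.

\section{Factorial dispersion models}\label{sec:models}

The notions in this section are those of \citet{JK}. Dots denote derivatives.

\subsection{Factorial cumulant generating functions and dilation}

The \emph{factorial cumulant generating function} (FCGF) of a real random
variable $X$ is
\[
C(t;X)=\log\E\left[(1+t)^X\right]\quad\text{for }t>-1 .
\]
A real function defined near zero is called an FCGF if it agrees near zero with
$C(\cdot\,;X)$ for some $X$, whose distribution it then determines. For $c>0$,
the \emph{dilation} $c\cdot X$ is the distribution with FCGF $C(ct;X)$, if there
is one. For count variables and $c<1$ it is binomial thinning.

The usual continuity theorem for moment generating functions takes the
following form under the substitution $t=e^s-1$; see Appendix A.

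\begin{lemma}\label{cont}
Let $0<\delta<1$, and let $K_n$ be real analytic on $(-\delta,\delta)$ and agree
near zero with the FCGF of $X_n$. If $K_n$ converges pointwise on
$(-\delta,\delta)$ to a finite function $K$, then $K$ is the FCGF of some $X$,
and $X_n\overset{D}{\to}X$.
\end{lemma}

\subsection{Dispersion functions}

A locally overdispersed (underdispersed) factorial dispersion model is given by
its unit FCGF $C$ on an interval $\Theta_0$ where $C$ is real analytic and
$\ddot C$ is positive (negative). Endpoints play no part in what follows, so we
take $\Theta_0$ open. We allow it to extend below $-1$ if $C$ can be continued
analytically there. The derivative $\dot C$ is a strictly monotone map of
$\Theta_0$ onto an open interval $\Psi_0$, on which the \emph{unit dispersion
function} $v$ is defined by
\begin{equation}\label{defv}
v(\dot C(\theta))=\ddot C(\theta).
\end{equation}
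For $\mu\in\Psi_0$ and $\gamma>0$, the member $\FD(\mu,\gamma)$ of the model is
the distribution, if there is one, with FCGF
\begin{equation}\label{FD}
t\mapsto\gamma^{-1}\left[C(\theta+\gamma t)-C(\theta)\right],
\quad\text{where }\dot C(\theta)=\mu .
\end{equation}
It has mean $\mu$ and second factorial cumulant $\gamma v(\mu)$. The members
with $\gamma=1$ form a \emph{factorial tilting family}, denoted $\FT(\mu)$.

\subsection{Poisson-Tweedie models}

Let $p,a\in\mathbb R$ and $\mu>0$. We write $\PT_p(\mu,a)$ for the distribution,
if there is one, with mean $\mu$ in the family with dispersion function $ax^p$.
Its FCGF $K$ is thus the solution of $\ddot K=a\dot K^p$ with $K(0)=0$ and
$\dot K(0)=\mu$. In terms of the increasing function
\[
B(x)=\int_\mu^x y^{-p}\,dy\quad\text{for }x>0,
\]
the equation says that $B\circ\dot K$ has slope $a$, so that near zero
\begin{equation}\label{PT}
K(t)=\int_0^t B^{-1}(au)\,du .
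\end{equation}
Explicitly, $B^{-1}(at)=\mu\left[1+(1-p)a\mu^{p-1}t\right]^{1/(1-p)}$, to be
read as $\mu e^{at}$ for $p=1$.

For $p\geq1$ and $a>0$, the function $K$ is the cumulant generating function of
a Tweedie variable $Y\geq 0$. If $X$ given $Y$ is Poisson with mean $Y$, then
$\E[(1+t)^X]=\E(e^{tY})$, so $\PT_p(\mu,a)$ is the Poisson-Tweedie mixture. The
notation also covers the Hermite ($p=0$), binomial ($p=2$, $a=-1/n$) and Poisson
($a=0$) distributions.

\section{Power asymptotics}\label{sec:power}

\subsection{The convergence theorem}

The following is Theorem 4.2 of \citet{JK}. The small differences in wording
are explained in Section \ref{sec:hyp}.

\begin{theorem}\label{main}
Consider a locally overdispersed or underdispersed factorial dispersion model
whose unit dispersion function is defined for all small, or all large, $x>0$
and satisfies
\[
v(x)/x^p\to c_0\quad\text{as }x\downarrow0\text{ or }x\to\infty,
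\]
respectively, where $p,c_0\in\mathbb R$. Let $\mu,\gamma>0$. Then
\begin{equation}\label{limit}
c^{-1}\cdot\FD(c\mu,c^{2-p}\gamma)\overset{D}{\longrightarrow}
\PT_p(\mu,\gamma c_0)\quad\text{as }c\downarrow0\text{ or }c\to\infty,
\end{equation}
respectively, along any sequence of $c$ for which the left-hand side exists. In
particular, if there is such a sequence, then the right-hand side exists.
\end{theorem}

\begin{proof}
Put $a=\gamma c_0$, $\rho(x)=\gamma v(x)/x^p$ and $I=[\mu/2,2\mu]$, and choose
$\delta\in(0,1)$ such that $|B|>(|a|+1)\delta$ at both endpoints of $I$. By
hypothesis, we may assume that $cI\subseteq\Psi_0$ and $|\rho|\leq|a|+1$ on $cI$.

By (\ref{FD}), the FCGF $K_c$ of the left-hand side of (\ref{limit}) has
derivative
\[
m_c(t)=c^{-1}\dot C(\theta_c+c^{1-p}\gamma t),
\quad\text{where }\dot C(\theta_c)=c\mu .
\]
This formula defines an analytic and strictly monotone function with range
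$c^{-1}\Psi_0\supseteq I$ and $m_c(0)=\mu$. Hence $T_c=m_c^{-1}(I)$ is a compact
interval around zero. On $T_c$, equation (\ref{defv}) gives
$\dot m_c=\gamma c^{-p}v(cm_c)=\rho(cm_c)\,m_c^p$, which says that
$B\circ m_c$ has derivative $\rho(cm_c)$. Since $B(\mu)=0$, the mean value
theorem shows that for each $t\in T_c$,
\begin{equation}\label{key}
B(m_c(t))=\rho(\xi)\,t\quad\text{for some }\xi\in cI .
\end{equation}

If $t$ is an endpoint of $T_c$, then $m_c(t)$ is an endpoint of $I$, and
(\ref{key}) forces $|t|>\delta$. Thus $[-\delta,\delta]\subseteq T_c$. For fixed
$t\in[-\delta,\delta]$, the point $\xi$ tends to $0$ or $\infty$ along with $c$,
so $\rho(\xi)\to a$, and (\ref{key}) gives $m_c(t)\to B^{-1}(at)$. Since
$m_c\leq2\mu$ and $m_c>0$ on $[-\delta,\delta]$, bounded convergence yields
\[
K_c(t)=\int_0^t m_c(u)\,du\to\int_0^tB^{-1}(au)\,du\quad\text{for }|t|\leq\delta .
\]
The limit is (\ref{PT}), and Lemma \ref{cont} applies.
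\end{proof}

\subsection{The hypotheses}\label{sec:hyp}

\citet{JK} assume infinite dilatability when $c\downarrow0$, and infinite
divisibility when $c^{2-p}\to\infty$. These conditions concern the existence of
the left-hand side of (\ref{limit}), which their proof takes as given. Theorem
\ref{main} asks for nothing beyond this existence, and hence applies whenever
their assertion has a meaning.

The proviso about existence cannot be omitted, even under their conditions. To
see this, suppose that $\mu t+at^2/2$ is an FCGF, for some real $\mu$ and $a$.
By (A1) of Appendix A, the corresponding cumulant generating function is
$\mu(e^s-1)+a(e^s-1)^2/2$ on all of $\mathbb R$. Its second derivative
$(\mu-a)e^s+2ae^{2s}$ is non-negative, and letting $s\to\pm\infty$ we find
\begin{equation}\label{hermite}
0\leq a\leq\mu .
\end{equation}
Now take the infinitely divisible Hermite model $C(t)=t+t^2/2$, with $v=1$ on
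$(1,\infty)$, and let $c\to\infty$. Here $p=0$ and $K_c(t)=\mu t+\gamma t^2/2$
for all large $c$, so neither side of (\ref{limit}) exists if $\mu<\gamma$.

The original statement has $c_0\neq0$, and its mean domain is $(0,\infty)$
except for $p=0$, where it is nominally $\mathbb R$. By (\ref{hermite}), there
is no distribution $\PT_0(\mu,\gamma c_0)$ with $\mu\leq0$ and $c_0\neq 0$, so
nothing is lost by taking $\mu>0$.

\begin{example}[Binomial convergence]
Let $C(t)=\log G(1+t)$, where $G$ is a probability generating function that is
a polynomial of degree $N\geq1$. As $\theta\to\infty$ we have
$\dot C(\theta)\sim N/\theta$ and $\ddot C(\theta)\sim-N/\theta^2$, so that
$v(x)\sim-x^2/N$ as $x\downarrow0$. Take $\gamma=1$ and $0<\mu<N$. With
$z_c=1+\theta_c$ and $q_c=1/(cz_c)$,
\[
K_c(t)=\log\frac{G\left(z_c(1+q_ct)\right)}{G(z_c)} .
\]
Since $q_c\to\mu/N<1$, for small $c$ this is the FCGF of a binomial thinning of
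the distribution with generating function $G(z_c\,\cdot)/G(z_c)$. Theorem
\ref{main} therefore applies, with no appeal to infinite dilatability. The limit
$\PT_2(\mu,-1/N)$ has FCGF $N\log(1+\mu t/N)$, and is binomial.
\end{example}

\section{Discussion}

The Poisson-Tweedie theorem is essentially the identity (\ref{key}). It says
that $\dot K_c(t)$ is given exactly by the Poisson-Tweedie formula, with
$\gamma c_0$ replaced by the value of $\gamma v(x)/x^p$ at some point between
$c\mu/2$ and $2c\mu$. Only the final integration and the continuity theorem are
shared with the original proof. The sequence of integrals of reciprocal
dispersion functions, their uniform convergence, and the passage to their
inverses have all been replaced by the one explicit function $B$.

The factorial structure enters only through Lemma \ref{cont}. If $C$ is instead
an ordinary cumulant generating function and dilation is replaced by scaling,
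the same lines prove the Tweedie convergence theorem of \citet{JMT} for
$\mu>0$.

\appendix
\section*{Appendix A: Moment generating functions}

We use two classical results on moment generating functions (MGFs).

\begin{itemize}
\item[(A1)] If the MGF of $X$ agrees near zero with a function that is real
analytic on an open interval $S\ni0$, then it is finite and agrees with that
function throughout $S$. This is Landau's theorem that the Laplace transform of
a positive measure is singular at a finite endpoint of its interval of
convergence \citep[Ch.~II, Theorem 5b]{Widder}, applied to each half-line and
combined with the identity theorem.

\item[(A2)] If the MGFs of $X_n$ are finite on a common open interval around
zero and converge there pointwise to a finite function $M$, then
$X_n\overset{D}{\to}X$ for some $X$ whose MGF equals $M$ near zero
\citep[Theorem 3]{Curtiss}.
\end{itemize}

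\begin{proof}[Proof of Lemma \ref{cont}]
By (A1), the MGF of $X_n$ is $\exp K_n(e^s-1)$ on the interval
$|e^s-1|<\delta$. It converges there to $\exp K(e^s-1)$, so (A2) applies.
\end{proof}

\section*{Appendix B: General dispersion functions}
\setcounter{section}{2}\setcounter{theorem}{0}

A different choice of $B$ gives Theorem 4.1 of \citet{JK}.

\begin{theorem}
Let $\FT_n(\mu)$ be locally overdispersed or underdispersed factorial tilting
families, whose dispersion functions $v_n$ converge to $v$ uniformly on compact
subsets of an open interval $\Psi$ contained in all their mean domains. If
$v\equiv0$, then $\FT_n(\mu)$ converges weakly to the Poisson distribution with
mean $\mu$, for each $\mu\in\Psi$. If $v$ has no zeros, then $\FT_n(\mu)$
converges weakly for each $\mu\in\Psi$, and the limits form a factorial tilting
family with dispersion function $v$ on $\Psi$.
\end{theorem}

\begin{proof}
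Let $(w,a)=(1,0)$ in the first case and $(w,a)=(v,1)$ in the second. Then $w$ is
continuous and has no zeros. Fix $\mu\in\Psi$ and a compact interval
$I\subset\Psi$ with $\mu$ in its interior. Put $B_\mu(x)=\int_\mu^x dy/w(y)$ and
$\rho_n=v_n/w$, so that $\rho_n\to a$ uniformly on $I$. The derivative $m_n$ of
the FCGF of $\FT_n(\mu)$ satisfies $\dot m_n=v_n(m_n)$, and the mean value
theorem gives, for $t\in m_n^{-1}(I)$,
\[
B_\mu(m_n(t))=\rho_n(\xi)\,t\quad\text{for some }\xi\in I .
\]
Choose $\delta\in(0,1)$ with $|B_\mu|>(a+1)\delta$ at both endpoints of $I$.
Exactly as after (\ref{key}), we have $[-\delta,\delta]\subseteq m_n^{-1}(I)$ for
large $n$, and $\FT_n(\mu)$ converges weakly to a distribution with FCGF
$t\mapsto\int_0^tB_\mu^{-1}(au)\,du$.

In the first case this FCGF is $\mu t$, as required. In the second case, fix
$\mu_0\in\Psi$ and put $C(t)=\int_0^tB_{\mu_0}^{-1}(u)\,du$ on
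$B_{\mu_0}(\Psi)$. Since $B_\mu=B_{\mu_0}-\theta$ with $\theta=B_{\mu_0}(\mu)$,
the limiting FCGF is $C(\theta+t)-C(\theta)$. Hence $C$ is analytic near each
such $\theta$, and the limits form the family generated by $C$. Finally,
differentiating $B_{\mu_0}(\dot C(t))=t$ gives $\ddot C=v(\dot C)$.
\end{proof}

\end{document}
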